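\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\de}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ub}{\bar{\mathbf{u}}}
\newcommand{\ut}{\widetilde{\mathbf{u}}}
\newcommand{\uh}{\widehat{\mathbf{u}}}
\newcommand{\vf}{\mathring{\mathbf{v}}}
\newcommand{\cA}{\mathcal{A}}
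\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Aps}{\mathcal{A}_{\mathrm{ps}}}
\newcommand{\Lwt}{\mathcal{L}_{\mathrm{wt}}}
\newcommand{\Lb}{\check{\mathcal{L}}_{\mathrm{wt}}}
\newcommand{\lwt}{\lambda_{\mathrm{wt}}}
\newcommand{\etaps}{\eta_{\mathrm{ps}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}{Hypothesis}
\newtheorem*{informal}{Main result (informal summary)}
\numberwithin{equation}{section}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}

\title{A short proof of the selection of pushed pattern-forming fronts\\
in the FitzHugh--Nagumo system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Avery, Carter, and de Rijk recently proved that pushed pattern-forming fronts in the FitzHugh--Nagumo system are nonlinearly stable and attract steep initial data. We give a short, self-contained proof of their theorem, with the same hypotheses, norms, decay rates, and light cone estimates. The original argument describes the resolvent near an eigenvalue embedded in the essential spectrum. We avoid that problem by linearizing about the front only in a weighted space, where there is a spectral gap. Subtracting a translate of the front and adding the same translate of the wave train then leaves a pure wave-train problem with exponentially decaying forcing, which we solve by $L^2$-estimates. No far-field/core decomposition, contour deformation, or pointwise kernel bound is needed.
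\end{abstract}

\section{Introduction}

A localized disturbance that spreads into an unstable state often leaves a periodic pattern behind. The equation typically supports a continuum of patterns, but the invasion produces only one of them. The \emph{marginal stability conjecture}~\cite{DeeLanger,vanSaarloos} predicts which one: steep initial data should converge to a front whose spectrum is marginally stable. The front is \emph{pulled} if the marginal spectrum comes from its leading edge, and \emph{pushed} if it is an eigenvalue. When the state in the wake is constant, selection is classical for pushed fronts~\cite{Sattinger} and was proved for pulled fronts in~\cite{AveryScheel}. The first proof for a pattern-forming front is due to Avery, Carter, and de Rijk~\cite{ACR}. The purpose of this paper is to simplify it.

Their result concerns the FitzHugh--Nagumo system for $\bu=(u,w)^\top$. In a frame $\xi=x-ct$ it reads
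\begin{equation}\label{e:FHN}
\bu_t=\cF(\bu):=D\bu_{\xi\xi}+c\bu_\xi+F(\bu),\qquad
D=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
F(\bu)=\begin{pmatrix}f(u)-w\\ \eps(u-\gamma w)\end{pmatrix},
\end{equation}
where $f(u)=u(u+a)(1-u-a)$.

\runin{Existence of pushed fronts.} The fronts in question were constructed by Carter and Scheel. We need only the following properties.

\begin{theorem}[{\cite[Theorem 1.3]{CarterScheel}; see also \cite[Theorem 1.1]{ACR}}]\label{t:existence}
Let $0<a<\frac13$ and $0<\gamma<4$, and let $\eps>0$ be sufficiently small. For some speed $c>0$, equation~\eqref{e:FHN} has two smooth stationary solutions, a pushed front $\U$ and a nonconstant $L$-periodic wave train $\W$. There are $\etaps,\eta_*>0$ such that, for $j=0$,
\begin{equation}\label{e:tails}
|\partial_\xi^j\U(\xi)|\lesssim\re^{-\etaps\xi}\quad(\xi\geq0),\qquad
|\partial_\xi^j(\U-\W)(\xi)|\lesssim\re^{\eta_*\xi}\quad(\xi\leq0).
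\end{equation}
\end{theorem}

Interior estimates for the profile equation $\cF=0$ extend~\eqref{e:tails} inductively to every $j\geq0$. We fix $a,\gamma,\eps$, and $c$ from now on.

\runin{Nonlinear stability and selection.} The theorem of~\cite{ACR}, stated in full as Theorem~\ref{t:main} below, can be summarized as follows.

\begin{informal}
Suppose that $\U$ is marginally spectrally stable and that the group velocity $c_g$ of $\W$ is negative. Then solutions starting near $\U$, including some that initially vanish on a half line, converge locally uniformly to a translate of $\U$. The change of phase travels into the wake with velocity $c_g$ and spreads diffusively.
\end{informal}

\subsection{Overview, challenges, and related work}

\noindent\textbf{The embedded eigenvalue.} The translational eigenvalue of the front lies in the essential spectrum generated by the wave train. A weight that decays as $\xi\to-\infty$ separates the two, but it does not control the nonlinearity. For this reason,~\cite{ACR} also analyzes the linearization about the front without that weight. The resolvent is continued through the essential spectrum by a far-field/core decomposition. Pointwise contour estimates from~\cite{pulled} then split the semigroup into five parts, which are estimated in several norms and in two light cones. All of these norms are carried through one nonlinear iteration. To our knowledge this is the only previous proof. Source defects pose a similar problem and have been treated by pointwise Green's function estimates~\cite{BNSZ1,BNSZ2}.

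\runin{The present approach.} We never need the unweighted linearization about the front, for three reasons.
\begin{enumerate}[(1)]
\item As long as $\bu$ stays uniformly close to $\U$, the weighted estimate alone yields a shift $\sigma$ for which $\bu-\U(\cdot+\sigma)$ decays exponentially in the weighted norm. The function $\bu-\U(\cdot+\sigma)+\W(\cdot+\sigma)$ then solves~\eqref{e:FHN} up to a forcing that decays exponentially \emph{without} a weight. Uniform closeness thus becomes a question about the wave train only.
\item The resulting phase offset can be carried by \emph{any} smooth step of width $\sqrt t$ moving with velocity $c_g$. The error is $O(t^{-3/4})$ in $L^2$, which is also the size of the nonlinear terms. It can therefore be treated as one more forcing term.
\item The light cone estimates can be proved afterwards. The right one restates the weighted estimate. The left one follows by comparison with a solution that has no phase offset.
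\end{enumerate}

\runin{Ideas taken from earlier work.} The weighted estimate follows Sattinger~\cite{Sattinger}. Combining weighted with unweighted norms is a method of Pego and Weinstein~\cite{PegoWeinstein}. It was used for fronts with periodic wakes in~\cite{EckmannSchneider,GSU}, and it is central to~\cite{ACR}. Also from~\cite{ACR} are the view of the wake as a phase mixing problem and the observation that estimating the nonlinearity in $L^2$ avoids logarithmic losses. Phase mixing for wave trains is studied in~\cite{DSSS,SSSU,JNRZ}, and for the FitzHugh--Nagumo system nonlocalized perturbations are treated in~\cite{AdR}. Our treatment of the wake uses the Bloch decomposition~\cite{Schneider}, the inverse modulation and time cutoff of~\cite{JZ,JNRZ}, and forward-modulated damping~\cite{Zumbrun,pulled}. A moving step as an ansatz for the phase appears in~\cite{BNSZ1}. We prove every estimate that we need and quote none from these papers.

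\subsection{Notation}

For a constant or a function $\sigma$ we write $\bv^\sigma(\xi)=\bv(\xi+\sigma(\xi))$. Let $\chi_+$ be a smooth nondecreasing function with $\chi_+=0$ on $(-\infty,-1]$ and $\chi_+=1$ on $[0,\infty)$, and let $\chi_-=1-\chi_+$. We set $\nabla=(\partial_\xi,\partial_t)$, $\cH=H^3(\R)\times H^2(\R)$, and $L^2_\kappa=\{\bv:\re^{\kappa\xi}\bv\in L^2\}$. On an $L^2$-space with weight $\omega$, our operators have domain $\{\bv:\omega\bv\in H^2\times H^1\}$. A function is \emph{regular} on a time interval $J$ if it lies in $C(J,\cH)\cap C^1(J,H^1\times H^1)$. Constants implied by $\lesssim$ may depend on the weights, but not on time, on $J$, or on the solution.

\subsection{Outline of paper}

Section~\ref{s:main} states the hypotheses and the theorem. Section~\ref{s:overview} states the linear estimates and the reduction to the wave train. The linear estimates are proved in Section~\ref{s:linear}. Section~\ref{s:nonlinear} treats the interface and the wake separately, and Section~\ref{s:proof} combines them. Section~\ref{s:discussion} records two by-products.

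\section{Main result}\label{s:main}

\subsection{Spectral stability assumptions}

Let $\Aps$, $\Lwt$, and $\cA_+$ denote the operator $D\partial_\xi^2+c\partial_\xi+F'(\ub)$ with $\ub=\U$, $\W$, and $0$, respectively. The Bloch operators $\Lb(\nu)=D(\partial_\xi+\nu)^2+c(\partial_\xi+\nu)+F'(\W)$ act on $L^2(\R/L\Z)$ and have compact resolvent.

\begin{hyp}[Diffusive stability of the wave train]\label{h:wt}
The $L^2$-spectrum of $\Lwt$ lies in $\{\Re\lambda<0\}\cup\{0\}$. There is $\theta_0>0$ with $\Re\Sigma(\Lb(\ri k))\leq-\theta_0k^2$ for $|k|\leq\pi/L$. The eigenvalue $0$ of $\Lb(0)$ is algebraically simple.
\end{hyp}

This eigenvalue and its eigenfunction continue analytically for small $\nu$:
\begin{equation}\label{e:bloch}
\Lb(\nu)\Phi(\nu)=\lwt(\nu)\Phi(\nu),\qquad \lwt(\nu)=-c_g\nu+O(\nu^2),\qquad\Phi(0)=\W'.
\end{equation}
The real number $c_g$ is the group velocity.\footnote{This expansion is how $c_g$ is introduced and used in~\cite{ACR}. The inner-product formula displayed after it there evaluates to $\lwt'(0)$ and should carry a minus sign, as it does in~\cite{AdR}.}

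\begin{hyp}[Outgoing group velocity]\label{h:cg}
We have $c_g<0$.
\end{hyp}

\begin{hyp}[Stability of the leading edge]\label{h:edge}
For some $\eta_0\in(0,\etaps)$, the spectrum of $\cA_+$ on $L^2_{\eta_0}$ lies in $\{\Re\lambda<0\}$.
\end{hyp}

For $\kappa\geq0$, let $\omega_\kappa$ be a smooth nondecreasing weight equal to $\re^{\kappa\xi}$ for $\xi\leq-1$ and to $\re^{\eta_0\xi}$ for $\xi\geq1$. Let $X_\kappa$ be the space with norm $\|\omega_\kappa\bz\|_{L^2}$. These spaces increase with $\kappa$.

\begin{hyp}[Point spectrum]\label{h:point}
On $X_0$, the operator $\Aps$ has no eigenvalue $\lambda\neq0$ with $\Re\lambda\geq0$. For all small $\kappa>0$, zero is an isolated, algebraically simple eigenvalue of $\Aps$ on $X_\kappa$, with eigenfunction $\U'$.
\end{hyp}

Write the spectral projection as $\bz\mapsto(P\bz)\U'$. The bounded functional $P$ is determined by $P\Aps=0$ and $P\U'=1$, so it does not depend on $\kappa$. In the notation of~\cite{ACR}, $P\bz=P_{\mathrm{tr}}(\omega_0\bz)$. Hypotheses~\ref{h:wt}--\ref{h:point} are those of~\cite{ACR}, and we assume them throughout. They are verified for the fronts of Theorem~\ref{t:existence} in~\cite{phasewaves,spectral}.

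\subsection{Statement of main result}

\begin{theorem}[Nonlinear stability; the main theorem of~\cite{ACR}]\label{t:main}
Fix $K,\delta_c>0$ with $c_g+\delta_c<0$. There are $M,\delta_0,\mu>0$ such that the following holds for every $\bw_0$ with $E_0:=\|\omega_0\bw_0\|_{\cH}<\delta_0$ and all $t\geq0$.
\begin{enumerate}[(i)]
\item Equation~\eqref{e:FHN} has a unique solution
$\bu\in C([0,\infty),C^2_{\mathrm{ub}}\times C^1_{\mathrm{ub}})\cap C^1([0,\infty),C_{\mathrm{ub}}\times C_{\mathrm{ub}})$
with $\bu(0)=\U+\bw_0$.
\item We have $\|\omega_0(\bu(t)-\U)\|_{L^\infty}\leq ME_0$.
\item There is $\psi_\infty\in\R$ with $|\psi_\infty|\leq ME_0$ and $|\psi_\infty-P\bw_0|\leq ME_0^2$ such that
\[
\sup_{\xi\geq-K}\omega_0\,|\bu(t)-\U^{\psi_\infty}|\leq ME_0\re^{-\mu t}.
\]
\item There is a smooth function $\psi\colon\R\times[0,\infty)\to\R$ with $\|\psi(t)\|_{L^\infty}\leq ME_0$ and
\begin{align*}
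\|\omega_0(\bu(t)-\U^{\psi(t)})\|_{\cH}+\|\nabla\psi(t)\|_{H^3}&\leq ME_0(1+t)^{-1/4},\\
\|\omega_0(\bu(t)-\U^{\psi(t)})\|_{L^\infty}+\|\nabla\psi(t)\|_{L^\infty}&\leq ME_0(1+t)^{-1/2}.
\end{align*}
\item In the right and left light cones,
\begin{align*}
\sup_{\xi\geq(c_g+\delta_c)t}\big[\omega_0|\bu(t)-\U^{\psi_\infty}|+|\psi(t)-\psi_\infty|\big]&\leq ME_0\re^{-\mu t},\\
\sup_{\xi\leq(c_g-\delta_c)t}\big[\omega_0|\bu(t)-\U|+|\psi(t)|\big]&\leq ME_0(1+t)^{-1/4}.
\end{align*}
\end{enumerate}
\end{theorem}

Since $\eta_0<\etaps$, the perturbation $\bw_0=-\chi_+(\cdot-\xi_0)\U$ is admissible for large $\xi_0$. This gives the selection statement of~\cite{ACR}.

\begin{corollary}[Selection]
The translates of $\U$ attract some initial data that vanish on a half line $[\xi_0,\infty)$.
\end{corollary}

\section{Overview of techniques}\label{s:overview}

\noindent\textbf{Linearized dynamics.} The next result contains all the linear information that we use. Its first part describes transport with velocity $c_g$, and its second part describes diffusion along the wave train.

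\begin{theorem}[Linear estimates]\label{t:linear}
Fix $0<\delta<|c_g|$. The following estimates hold for $t\geq0$.
\begin{enumerate}[(i)]
\item For every sufficiently small $\kappa>0$, in the operator norms,
\begin{equation}\label{e:gap}
\|\re^{t\Aps}(1-\U'P)\|_{X_\kappa\to X_\kappa}\lesssim\re^{\kappa(c_g+\delta)t},\qquad
\|\re^{t\Lwt}\|_{L^2_{\pm\kappa}\to L^2_{\pm\kappa}}\lesssim\re^{\kappa(\pm c_g+\delta)t}.
\end{equation}
\item On real-valued $L^2$-functions, $\re^{t\Lwt}=\W's_p(t)+s_c(t)+s_e(t)$. The scalar-valued operator $s_p(t)\colon L^2\to H^n$ is smooth in $t$ for every $n$ and vanishes for $t\leq1$. For some $\mu_1>0$, every $n$, and $p\in\{2,\infty\}$,
\begin{equation}\label{e:diffusive}
\begin{gathered}
\|s_p(t)\bg\|_{L^\infty}\lesssim(1+t)^{-\frac14}\|\bg\|_{L^2},\qquad
\|s_e(t)\bg\|_{L^2}\lesssim\re^{-\mu_1t}\|\bg\|_{L^2},\\
\|\nabla s_p(t)\bg\|_{W^{n,p}}+\|s_c(t)\bg\|_{L^p}\lesssim(1+t)^{-\frac34+\frac1{2p}}\|\bg\|_{L^2}.
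\end{gathered}
\end{equation}
\end{enumerate}
\end{theorem}

\runin{Reduction to the wave train.} Let $\bu$ solve~\eqref{e:FHN}, let $\sigma$ be a constant, and put
\begin{equation}\label{e:swap}
\bz=\bu-\U^\sigma,\qquad\ut=\W^\sigma+\bz.
\end{equation}
Both $\U^\sigma$ and $\W^\sigma$ are stationary, so
\begin{equation}\label{e:forced}
\ut_t=\cF(\ut)+\bg,\qquad
\bg=F(\U^\sigma+\bz)-F(\U^\sigma)-F(\W^\sigma+\bz)+F(\W^\sigma).
\end{equation}
The forcing $\bg$ is bounded by the product $|\U^\sigma-\W^\sigma|\,|\bz|$. Its first factor decays as $\xi\to-\infty$ and supplies exactly the weight in which $\bz$ decays in time.

\runin{Standard tools.} Apart from Sobolev interpolation and analytic perturbation theory~\cite{Kato}, we use the following facts.
\begin{enumerate}[(T1)]
\item \emph{Gearhart--Pr\"uss theorem}~\cite[Theorem V.1.11]{EngelNagel}. If $A$ generates a $C_0$-semigroup on a Hilbert space and its resolvent exists and is bounded on $\{\Re\lambda\geq\beta\}$, then $\|\re^{tA}\|\lesssim\re^{\beta t}$.
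\item \emph{Fredholm theory}~\cite[Section IV.5]{Kato}. Let $A$ be closed. Suppose that for each $\lambda$ in a connected open set that meets the resolvent set, $\|z\|_{D(A)}\leq C_\lambda(\|(\lambda-A)z\|+\|Rz\|)$ with $R$ compact on $D(A)$. Then the spectrum of $A$ in that set consists of isolated eigenvalues.
\item \emph{Bloch transform.} The formula $\bg(\xi)=\int_{-\pi/L}^{\pi/L}\re^{\ri k\xi}\check\bg(k,\xi)\de k$, with $\check\bg$ periodic in $\xi$, defines a multiple of a unitary map $\bg\mapsto\check\bg$ between $L^2$-spaces. It turns $\re^{\kappa\xi}\Lwt\re^{-\kappa\xi}$ into the family $\Lb(\ri k-\kappa)$.
\item \emph{Semilinear equations}~\cite[Theorems 6.1.4 and 6.1.5]{Pazy}. Let $A$ generate a $C_0$-semigroup on $Z$, and let $N\colon Z\to Z$ be $C^1$ and Lipschitz on bounded sets. For data in $D(A)$, the equation $z_t=Az+N(z)$ has a maximal solution in $C([0,T),D(A))\cap C^1([0,T),Z)$. If $T<\infty$, then $\|z(t)\|_Z$ is unbounded.
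\end{enumerate}

We also use the following \emph{consistency} property. The semigroup of $D\partial_\xi^2+c\partial_\xi$ is a Gaussian convolution in the first component and a translation in the second. It acts on $C_{\mathrm{ub}}$ and on all our weighted spaces. An equation $\by_t=D\by_{\xi\xi}+c\by_\xi+B\by+\bg$ with a bounded matrix $B(\xi,t)$ is therefore solved by the same Picard iteration in each of these spaces. Solutions are unique and remain in every such space that contains the data and the forcing.

\section{Linear estimates}\label{s:linear}

Set $\mu_0=\eps\gamma/4$. After conjugation with its weight, each of our operators has the form
\[
\cA=D(\partial_\xi-m)^2+c(\partial_\xi-m)+F'(\ub),\qquad m\in W^{1,\infty},\quad\ub\in L^\infty,\quad c\Re m\geq-\mu_0,
\]
on $L^2(\R)$ or $L^2(\R/L\Z)$, provided $|\kappa|$ is small. For a weight $\omega$ we have $m=\omega'/\omega$, and for a Bloch operator $m=-\nu$.

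\begin{lemma}[High frequencies]\label{l:high}
The resolvent of $\cA$ exists and is bounded on $\{\Re\lambda\geq-2\mu_0,\ |\lambda|\geq\Lambda\}$, where $\Lambda$ depends only on bounds for $m$ and $\ub$. Consequently, if $\beta\geq-2\mu_0$ and the restriction of $\cA$ to the range of a bounded commuting projection has no spectrum in $\{\Re\lambda\geq\beta\}$, then its semigroup is $O(\re^{\beta t})$.
\end{lemma}

\begin{proof}
Let $\Re\lambda\geq-2\mu_0$. The entry $\cA_{22}=c(\partial_\xi-m)-\eps\gamma$ generates a semigroup of norm at most $\re^{-3\mu_0t}$, so $\|(\lambda-\cA_{22})^{-1}\|\leq1/\mu_0$. The entry $\cA_{11}$ is a lower-order perturbation of $\partial_\xi^2$, so $\|(\lambda-\cA_{11})^{-1}\|\lesssim1/|\lambda|$ for large $|\lambda|$. The off-diagonal entries are the constants $-1$ and $\eps$. For large $|\lambda|$, the Schur complement $\lambda-\cA_{11}+\eps(\lambda-\cA_{22})^{-1}$ is thus invertible by a Neumann series, with uniformly bounded inverse. The second claim follows from (T1).
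\end{proof}

\subsection{Proof of Theorem~\ref{t:linear}}

\noindent\textbf{The wave train in weighted spaces.} By Lemma~\ref{l:high}, the spectrum of the Bloch operators in $\{\Re\lambda\geq-2\mu_0\}$ stays in a fixed compact set. Hypothesis~\ref{h:wt} and perturbation theory therefore give small $k_0,\mu_1>0$ with the following property for all small $|\kappa|$. In $\{\Re\lambda\geq-\mu_1\}$, the operator $\Lb(\ri k-\kappa)$ has no spectrum if $k_0\leq|k|\leq\pi/L$, and has at most the simple eigenvalue $\lwt(\ri k-\kappa)$ if $|k|\leq k_0$. Since $\lwt'(\ri k)=-c_g+O(k)$, we have
\[
\Re\lwt(\ri k-\kappa)\leq-\theta_0k^2+c_g\kappa+C|\kappa|(|k|+|\kappa|)\leq c_g\kappa+C'\kappa^2.
\]
Resolvents depend continuously on $k$. By (T3), for small $\kappa\neq0$,
\begin{equation}\label{e:wtspec}
\Lwt\text{ has no spectrum on $L^2_\kappa$ in }\{\Re\lambda\geq c_g\kappa+\delta|\kappa|\}.
\end{equation}
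Lemma~\ref{l:high} now gives the second bound in~\eqref{e:gap}.

\runin{The wave train in $L^2$.} Let $\Pi$ act on Bloch transforms as the spectral projection onto $\Phi(\ri k)$ for $|k|\leq k_0$, and as zero for other $k$. Then $\Pi$ commutes with $\Lwt$, and there is no spectrum on $\ker\Pi$ in $\{\Re\lambda\geq-\mu_1\}$. By Lemma~\ref{l:high}, $\re^{t\Lwt}(1-\Pi)=O(\re^{-\mu_1t})$. Moreover,
\[
\re^{t\Lwt}\Pi\bg=\int_{-k_0}^{k_0}\re^{\ri k\xi+\lwt(\ri k)t}\,\Phi(\ri k)\,b(k)\de k
\]
for a scalar function $b$ with $\|b\|_{L^2}\lesssim\|\bg\|_{L^2}$. Define $s_p(t)\bg$ and $s_c(t)\bg$ by replacing $\Phi(\ri k)$ in this integral with $1$ and with $\Phi(\ri k)-\W'$, respectively, taking the real part, and multiplying by $\chi_+(t-2)$. The remainder $s_e(t)$ equals the real part of $\re^{t\Lwt}(1-\Pi)$ for $t\geq2$. We have
\[
|\re^{\lwt(\ri k)t}|\leq\re^{-\theta_0k^2t},\qquad|\lwt(\ri k)|+\|\Phi(\ri k)-\W'\|_{L^\infty}\lesssim|k|.
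\]
The $L^2$-bounds in~\eqref{e:diffusive} follow from Plancherel's identity and the $L^\infty$-bounds from the Cauchy--Schwarz inequality. This proves (ii).

\runin{The front.} Let $0<\kappa<\eta_*$ be small and set $\Omega_\kappa=\{\Re\lambda\geq\kappa(c_g+\delta)\}$. By~\eqref{e:wtspec}, Hypothesis~\ref{h:edge}, and Lemma~\ref{l:high}, a neighborhood of $\Omega_\kappa$ lies in the resolvent sets of $\Lwt$ on $L^2_\kappa$ and of $\cA_+$ on $L^2_{\eta_0}$. For $\bz$ in the domain of $\Aps$ on $X_\kappa$,
\begin{equation}\label{e:cut}
(\lambda-\Lwt)\chi_-\bz=\chi_-(\lambda-\Aps)\bz+R_-\bz,\qquad
(\lambda-\cA_+)\chi_+\bz=\chi_+(\lambda-\Aps)\bz+R_+\bz.
\end{equation}
Here $R_-=(F'(\U)-F'(\W))\chi_--[D\partial_\xi^2+c\partial_\xi,\chi_-]$, and $R_+$ is analogous. The operators $R_\pm$ have lower order and decaying coefficients, so they are compact from the domain to $X_\kappa$. Inverting the left-hand sides of~\eqref{e:cut} gives the estimate required in (T2). Together with Lemma~\ref{l:high}, this shows that the spectrum of $\Aps$ in $\Omega_\kappa$ consists of finitely many eigenvalues.

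Suppose that $\bz\in X_\kappa$ is an eigenfunction with $\Re\lambda\geq0$ and $\lambda\neq0$. Then $(\lambda-\Lwt)\chi_-\bz=R_-\bz$ lies in $L^2\cap L^2_\kappa$, because $\kappa<\eta_*$. The resolvents of $\Lwt$ on $L^2$ and on $L^2_\kappa$ agree on this intersection for large real $\lambda$, by consistency of the semigroups. By analytic continuation they agree on all of $\{\Re\lambda\geq0\}\setminus\{0\}$. Hence $\chi_-\bz\in H^2\times H^1$, so $\bz$ is an eigenfunction in $X_0$. This contradicts Hypothesis~\ref{h:point}.

Now fix one such $\kappa=\kappa_1$. There is $\mu_2>0$ such that $\Aps$ has no nonzero eigenvalue on $X_{\kappa_1}$ with $\Re\lambda\geq-\mu_2$. The same holds on $X_\kappa\subset X_{\kappa_1}$ for all $\kappa\leq\kappa_1$. For small $\kappa$, the only spectrum in $\Omega_\kappa$ is therefore the simple eigenvalue $0$. Applying Lemma~\ref{l:high} on $\ker P$ gives the first bound in~\eqref{e:gap}.\qed

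\section{Nonlinear estimates}\label{s:nonlinear}

We fix $\delta=\delta_c/4$ and then $\kappa\in(0,\eta_*)$ so small that~\eqref{e:gap} holds and
\[
\beta:=-\kappa(c_g+2\delta)\in(0,\mu_0].
\]

\subsection{Local existence and damping}

\begin{lemma}[Local existence]\label{l:local}
Let $(\ub,\omega)$ be $(\U,\omega_0)$ or $(\W,1)$, and let $\omega\bw_0\in\cH$. Then~\eqref{e:FHN} has a maximal solution with $\bu(0)=\ub+\bw_0$ and $\omega(\bu-\ub)$ regular. It is global if $\|\bu(t)-\ub\|_{L^\infty}$ stays bounded.
\end{lemma}

\begin{proof}
Apply (T4) to $\by=\omega(\bu-\ub)$, with $Z=H^1\times H^1$, $A=\omega(D\partial_\xi^2+c\partial_\xi)\omega^{-1}$, and $D(A)=\cH$. The remaining term $\omega[F(\bu)-F(\ub)]$ is a polynomial in $\by$ with coefficients in $W^{1,\infty}$. Its $H^1$-norm is at most $C\|\by\|_{H^1}$ while $\bu-\ub$ is bounded, so Gr\"onwall's inequality rules out blow-up.
\end{proof}

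Let $\omega\in\{1,\omega_\kappa\}$. On a unit interval $I$ we have $\|q'\|_{L^4(I)}^2\lesssim\|q\|_{L^\infty(I)}\|q\|_{H^2(I)}$, and $\omega$ is comparable to a constant. Summing over such intervals gives
\begin{equation}\label{e:product}
\|\omega q^n\|_{H^2}\lesssim\|q\|_{L^\infty}^{n-1}\|\omega q\|_{H^2},\qquad n=2,3.
\end{equation}

\begin{lemma}[Damping]\label{l:damping}
Let $\omega\in\{1,\omega_\kappa\}$, and let $\rho(t)$ be $\re^{\beta t}$ or a fixed positive power of $1+t$. Suppose that $\omega\bz$ is regular on $[0,T]$, that $\omega\bh\in C([0,T],H^2)$, and that
\[
\bz_t=\cF(\ub+\bz)-\cF(\ub)+\bh,\qquad\|\ub(t)\|_{W^{2,\infty}}+\|\bz(t)\|_{L^\infty}\leq C_*.
\]
Then, with a constant depending on $C_*$ but not on $T$,
\[
\sup_{[0,T]}\rho\,\|\omega\bz\|_{\cH}\lesssim\|\omega\bz(0)\|_{\cH}+\sup_{[0,T]}\rho\,\big(\|\omega\bz\|_{L^2}+\|\omega\bh\|_{H^2}\big).
\]
\end{lemma}

\begin{proof}
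Write $[\,\cdot\,]_n=\sup_{[0,T]}\rho\sum_{j\leq n}\|\omega\partial_\xi^j\cdot\|_{L^2}$, and write the equation as
\begin{align*}
(\partial_t-\partial_\xi^2-c\partial_\xi+\Lambda)z_1&=\Lambda z_1+f(\bar u_1+z_1)-f(\bar u_1)-z_2+h_1,\\
(\partial_t-c\partial_\xi+\eps\gamma)z_2&=\eps z_1+h_2.
\end{align*}
For large $\Lambda$, the heat kernel shows that the first semigroup is $O(\re^{-\eps\gamma t})$ on weighted $H^3$, and is $O(t^{-1/2}\re^{-\eps\gamma t})$ from weighted $H^2$ to weighted $H^3$. The second semigroup, $q\mapsto\re^{-\eps\gamma t}q(\cdot+ct)$, has norm at most $\re^{-\eps\gamma t}$, because $c>0$ and $\omega$ is nondecreasing. Also $\rho(t)\lesssim\re^{\mu_0(t-s)}\rho(s)$ for $s\leq t$. Duhamel's formula and~\eqref{e:product} give
\[
[z_2]_2\lesssim\|\omega\bz(0)\|_{\cH}+[z_1]_2+[\bh]_2,\qquad
[z_1]_3\lesssim\|\omega\bz(0)\|_{\cH}+[z_1]_2+[z_2]_2+[\bh]_2.
\]
Insert the first inequality into the second and use $[z_1]_2\leq\eta[z_1]_3+C_\eta[z_1]_0$ with small $\eta$.
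\end{proof}

\subsection{The interface}

Let $\bu$ be the solution near $\U$ from Lemma~\ref{l:local}, let $E_0=\|\omega_0\bw_0\|_{\cH}$, and set
\[
\varsigma(t)=\|\bu(t)-\U\|_{L^\infty}+\|\bu(t)-\U\|_{X_\kappa}.
\]

\begin{prop}[Conditional convergence to a translate]\label{p:interface}
There is $r_*\in(0,\frac12)$ with the following property. If $\varsigma\leq r\leq r_*$ on $[0,T]$, then there is $\sigma\in\R$ such that
\begin{equation}\label{e:interface}
|\sigma|\lesssim E_0,\qquad|\sigma-P\bw_0|\lesssim rE_0,\qquad
\|\omega_\kappa(\bu(t)-\U^\sigma)\|_{\cH}\lesssim E_0\re^{-\beta t}\quad(0\leq t\leq T).
\end{equation}
\end{prop}

\begin{proof}
By~\eqref{e:tails} and Taylor's formula, $\|\omega_\kappa(\U^\sigma-\U)\|_{H^3}\lesssim|\sigma|$ and $P(\U^\sigma-\U)=\sigma+O(\sigma^2)$ for $|\sigma|\leq1$. By the intermediate value theorem we can choose $\sigma=O(r)$ so that $\bz=\bu-\U^\sigma$ satisfies $P\bz(T)=0$. We have $\bz_t=\Aps\bz+B\bz$ with a matrix $B(\xi,t)$ of size $O(r)$. Hence, with $Q=1-\U'P$,
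\[
Q\bz(t)=\re^{t\Aps}Q\bz(0)+\int_0^t\re^{(t-s)\Aps}QB\bz(s)\de s,\qquad
P\bz(t)=-\int_t^TPB\bz(s)\de s.
\]
Let $Z=\sup_{[0,T]}\re^{\beta t}\|\bz(t)\|_{X_\kappa}$. By~\eqref{e:gap}, $Z\lesssim E_0+|\sigma|+rZ$, so $Z\lesssim E_0+|\sigma|$ if $r_*$ is small. The second identity at $t=0$ reads $P\bw_0-\sigma+O(\sigma^2)=O(rZ)$. Thus $|\sigma-P\bw_0|\lesssim r(E_0+|\sigma|)$. This gives the first two bounds in~\eqref{e:interface}, and $Z\lesssim E_0$. Lemma~\ref{l:damping}, with $\ub=\U^\sigma$ and $\bh=0$, gives the third.
\end{proof}

\subsection{The wake}

The front plays no role in the next result.

\begin{prop}[Forced phase mixing]\label{p:wake}
There is $E_*>0$ with the following property. Let $J$ be $[0,T]$ or $[0,\infty)$, let $\sigma\in\R$, and let $\bg\in C(J,H^2)$. Let $\ut$ solve $\ut_t=\cF(\ut)+\bg$ on $J$, with $\ut-\W^{\sigma\chi_+}$ regular and $\|\ut(t)-\W\|_{L^\infty}\leq1$. Suppose that, for some $E\in(0,E_*]$,
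\[
|\sigma|+\|\ut(0)-\W^{\sigma\chi_+}\|_{\cH}+\sup_J(1+t)^2\|\bg(t)\|_{H^2}\leq E.
\]
Put $\alpha=0$ if $\sigma\neq0$ and $\alpha=\frac14$ if $\sigma=0$. Then there is a smooth function $\theta$ on $\R\times J$ such that, with $\vf=\ut-\W^\theta$,
\begin{equation}\label{e:wake}
\begin{aligned}
\|\theta(t)\|_{L^\infty}&\lesssim E(1+t)^{-\alpha},\\
\|\vf(t)\|_{\cH}+\|\nabla\theta(t)\|_{H^3}&\lesssim E(1+t)^{-\frac14-\alpha},\\
\|\vf(t)\|_{L^\infty}+\|\nabla\theta(t)\|_{W^{3,\infty}}&\lesssim E(1+t)^{-\frac12-\alpha}.
\end{aligned}
\end{equation}
In particular, $\|\ut(t)-\W\|_{W^{1,\infty}}\lesssim E(1+t)^{-\alpha}$.
\end{prop}

\begin{proof}
\textbf{A moving step.} Let
\[
S(\xi,t)=\chi_+\Big(\frac{\xi-c_gt}{\sqrt{1+t}}\Big).
\]
The derivatives of $S$ are supported in an interval of length $\sqrt{1+t}$. The first derivatives are $O((1+t)^{-1/2})$. All higher derivatives, and also $S_t+c_gS_\xi$, are $O((1+t)^{-1})$.

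Differentiating~\eqref{e:bloch} at $\nu=0$ shows that the smooth periodic function $\Phi_1=\Re\partial_\nu\Phi(0)$ satisfies $\Lwt\Phi_1=-c_g\W'-2D\W''-c\W'$. Using also $\Lwt\W'=0$, we compute
\begin{align*}
H&:=(\partial_t-\Lwt)(\W'S+\Phi_1S_\xi)\\
&\phantom{:}=\W'(S_t+c_gS_\xi)+\Phi_1S_{\xi t}-(D\W'+2D\Phi_1'+c\Phi_1)S_{\xi\xi}-D\Phi_1S_{\xi\xi\xi}.
\end{align*}
Therefore, for every $n$ and for $p\in\{2,\infty\}$,
\begin{equation}\label{e:step}
\|\nabla S\|_{W^{n,p}}\lesssim(1+t)^{-\frac12+\frac1{2p}},\qquad\|H\|_{L^2}\lesssim(1+t)^{-\frac34}.
\end{equation}

\runin{The modulated equation.} Consider a phase $\varphi=\sigma S+\zeta$, where $\zeta$ is smooth in time with values in every $H^n$ and $|\varphi_\xi|\leq\frac12$. Define $\theta$ by $\mathrm{id}+\theta=(\mathrm{id}-\varphi)^{-1}$ at each time. Then
\begin{equation}\label{e:inverse}
\theta=\varphi^\theta,\qquad\nabla\theta=\Big(\frac{\nabla\varphi}{1-\varphi_\xi}\Big)^\theta,\qquad
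\bv:=\ut^{-\varphi}-\W=\vf^{-\varphi}.
\end{equation}
The function $\theta-\sigma\chi_+$ is also smooth in time with values in every $H^n$. Thus $\vf$ is regular, and $\bv$ is continuous in $H^2$ and continuously differentiable in $L^2$. With $\mathcal D=(1-\varphi_\xi)^{-1}\partial_\xi$, the chain rule gives
\[
\bv_t=D\mathcal D^2(\W+\bv)+(c-\varphi_t)\mathcal D(\W+\bv)+F(\W+\bv)+\bg^{-\varphi}.
\]
The part of the right-hand side that is linear in $(\bv,\varphi)$, apart from the forcing, is
\[
\Lwt\bv+(2D\W''+c\W')\varphi_\xi+D\W'\varphi_{\xi\xi}-\W'\varphi_t=\Lwt\bv-(\partial_t-\Lwt)(\W'\varphi).
\]
Since $\bv$ is bounded, the remainder $N$ satisfies
\begin{equation}\label{e:N}
|N|\lesssim|\bv|^2+\big(|\nabla\varphi|+|\varphi_{\xi\xi}|\big)\big(|\varphi_\xi|+|\bv_\xi|+|\bv_{\xi\xi}|\big).
\end{equation}
Subtracting the step, we find that $\by=\bv+\W'\zeta-\sigma\Phi_1S_\xi$ solves
\begin{equation}\label{e:y}
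(\partial_t-\Lwt)\by=G,\qquad G:=N+\bg^{-\varphi}-\sigma H.
\end{equation}

\runin{Choice of phase.} For $j\in\{p,c,e\}$, let
\[
I_j(t)=s_j(t)\by(0)+\int_0^ts_j(t-s)G(s)\de s.
\]
We choose $\zeta=I_p$. Since $s_p$ vanishes on $[0,1]$, this is a recursive definition: $\zeta=0$ on $[0,1]$, and $G|_{[0,\tau]}$ determines $\zeta|_{[0,\tau+1]}$. The function $\zeta$ has the required smoothness, so the recursion continues as long as $|\varphi_\xi|\leq\frac12$. Duhamel's formula for~\eqref{e:y} becomes
\begin{equation}\label{e:v}
\bv=\sigma\Phi_1S_\xi+I_c+I_e.
\end{equation}
At $t=0$ we have $\varphi=\sigma\chi_+$, and $\theta-\sigma\chi_+$ is supported in $[-2,1]$ and is $O(\sigma)$ in $C^3$. Hence $\|\vf(0)\|_{\cH}$, $\|\by(0)\|_{L^2}$, and $\|G(0)\|_{L^2}$ are all $O(E)$.

\runin{Estimates.} We control everything by the continuous function
\[
\Gamma(t)=E+\sup_{0\leq s\leq t}(1+s)^{\frac34+2\alpha}\|G(s)\|_{L^2}.
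\]
Assume that $\Gamma(t)$ is smaller than a fixed small constant $\Gamma_*$. For $0\leq b<1$ and both values of $\alpha$, splitting the integral at $t/2$ gives
\[
(1+t)^{-b}+\int_0^t(1+t-s)^{-b}(1+s)^{-\frac34-2\alpha}\de s\lesssim(1+t)^{\frac14-\alpha-b}.
\]
We combine this with~\eqref{e:diffusive}, \eqref{e:step}, and~\eqref{e:v}, recalling that $\sigma=0$ if $\alpha=\frac14$. For $p\in\{2,\infty\}$ we obtain
\begin{equation}\label{e:apriori}
\begin{gathered}
\|\varphi\|_{L^\infty}\lesssim\Gamma(1+t)^{-\alpha},\qquad\|I_e\|_{L^2}\lesssim\Gamma(1+t)^{-\frac34-2\alpha},\\
\|\nabla\varphi\|_{W^{3,p}}+\|\bv-I_e\|_{L^p}\lesssim\Gamma(1+t)^{-\frac12+\frac1{2p}-\alpha}.
\end{gathered}
\end{equation}
By~\eqref{e:inverse}, $\theta$ obeys the same bounds as $\varphi$, and $\|\vf\|_{L^2}\lesssim\|\bv\|_{L^2}\lesssim\Gamma(1+t)^{-1/4-\alpha}$. Next, $\vf_t=\cF(\W^\theta+\vf)-\cF(\W^\theta)+\bh$, where
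\[
\bh=\bg+(2\theta_\xi+\theta_\xi^2)D(\W'')^\theta+(\theta_{\xi\xi}D+c\theta_\xi-\theta_t)(\W')^\theta,\qquad
\|\bh\|_{H^2}\lesssim\Gamma(1+t)^{-\frac14-\alpha}.
\]
Lemma~\ref{l:damping}, with $\omega=1$, therefore gives
\begin{equation}\label{e:high}
\|\bv\|_{H^2}\lesssim\|\vf\|_{\cH}\lesssim\Gamma(1+t)^{-\frac14-\alpha}.
\end{equation}
Finally, we compare $\bv(\xi)$ with its mean over an interval of length $\ell=(1+t)^{-1/2}$:
\begin{equation}\label{e:sup}
\|\vf\|_{L^\infty}=\|\bv\|_{L^\infty}\leq\|\bv-I_e\|_{L^\infty}+\ell^{-\frac12}\|I_e\|_{L^2}+\ell^{\frac12}\|\bv_\xi\|_{L^2}\lesssim\Gamma(1+t)^{-\frac12-\alpha}.
\end{equation}

\runin{Closing the iteration.} Inserting~\eqref{e:apriori}--\eqref{e:sup} into~\eqref{e:N} gives $\|N\|_{L^2}\lesssim\Gamma^2(1+t)^{-3/4-2\alpha}$. The other two terms in $G$ are $O(E(1+t)^{-3/4-2\alpha})$ in $L^2$. Thus there is $C_0$ such that $\Gamma(0)\leq C_0E$ and
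\[
\Gamma(t)\leq C_0\big(E+\Gamma(t)^2\big)\qquad\text{whenever }\Gamma(t)\leq\Gamma_*.
\]
For small $E_*$, continuity gives $\Gamma\leq2C_0E$ as long as the recursion is defined. The bound on $\varphi_\xi$ in~\eqref{e:apriori} on $[0,\tau+1]$ involves only $\Gamma(\tau)$. So $|\varphi_\xi|\leq\frac12$ at each step, the recursion covers $J$, and~\eqref{e:wake} follows.
\end{proof}

\section{Nonlinear stability argument --- proof of Theorem~\ref{t:main}}\label{s:proof}

Throughout this section $E_0>0$ is small; the case $E_0=0$ is trivial. We set $c_\pm=c_g\pm\delta_c<0$, $\mu=\kappa\delta_c/2<\beta$, and $\varrho(\xi)=\min\{1,\re^{\eta_*\xi}\}$. Note that $\varrho\lesssim\omega_\kappa$ and $\varrho\in L^2_{-\kappa}$.

\runin{Global existence.} The function $\varsigma$ is continuous, and $\varsigma(0)\lesssim E_0$. Suppose that $\varsigma\leq r_*$ on $[0,T]$. Take $\sigma$ from Proposition~\ref{p:interface}, and define $\bz$, $\ut$, and $\bg$ by~\eqref{e:swap} and~\eqref{e:forced}. We check the assumptions of Proposition~\ref{p:wake}. First,
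\begin{equation}\label{e:k}
\ut-\W=\bu-\U+\bk,\qquad\bk:=(\U-\W)-(\U-\W)^\sigma,\qquad|\partial_\xi^j\bk|\lesssim E_0\varrho,
\end{equation}
by~\eqref{e:tails}. So $\|\ut-\W\|_{L^\infty}\leq1$, and likewise $\|\bz\|_{L^\infty}\leq1$. The function $\bk+\W-\W^{\sigma\chi_+}$ equals $\bk$ for $\xi\leq-1$ and equals $\U-\U^\sigma$ for $\xi\geq0$, and its $H^3$-norm is $O(E_0)$. Hence $\ut-\W^{\sigma\chi_+}$ is regular and is $O(E_0)$ in $\cH$ at $t=0$. Since $f$ is cubic,
\[
g_1=\big(f'(U_1^\sigma)-f'(W_1^\sigma)\big)z_1+\tfrac12\big(f''(U_1^\sigma)-f''(W_1^\sigma)\big)z_1^2,\qquad g_2=0.
\]
Both coefficients and their derivatives are $O(\varrho)$. By~\eqref{e:product} and~\eqref{e:interface},
\begin{equation}\label{e:g}
|\bg|\lesssim\varrho|\bz|,\qquad\|\bg(t)\|_{H^2}\lesssim\|\omega_\kappa\bz(t)\|_{\cH}\lesssim E_0\re^{-\beta t}.
\end{equation}
Proposition~\ref{p:wake} thus applies with $E\lesssim E_0$ and gives $\|\ut-\W\|_{W^{1,\infty}}\lesssim E_0$. With~\eqref{e:k} and~\eqref{e:interface} we conclude that $\varsigma\leq C_1E_0$ on $[0,T]$, where $C_1$ does not depend on $T$.

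If $C_1E_0<r_*$, then $\varsigma$ can never reach $r_*$. Hence $\varsigma\leq C_1E_0$ as long as $\bu$ exists, and $\bu$ is global by Lemma~\ref{l:local}. Sobolev embedding gives the regularity in (i). Uniqueness follows from the consistency property, applied to the difference of two solutions.

\runin{The asymptotic phase.} Apply Proposition~\ref{p:interface} with $r=C_1E_0$ and $T=1,2,\dots$. A subsequence of the resulting shifts converges. From now on $\sigma=\psi_\infty$ denotes its limit, and $\bz,\ut,\bg,\bk$ refer to this $\sigma$. Then~\eqref{e:interface} holds for all $t\geq0$, with $rE_0\lesssim E_0^2$. Since $\omega_0\lesssim\omega_\kappa$ on $[-K,\infty)$, this proves (iii). It also proves (ii) for $\xi\geq0$, while for $\xi\leq0$ we use $\varsigma\lesssim E_0$. The verification above now applies on $J=[0,\infty)$. We obtain $\theta$ and $\vf=\ut-\W^\theta$ satisfying~\eqref{e:wake} with $\alpha=0$ and $E\lesssim E_0$.

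\runin{The right light cone.} For $\xi\geq c_+t-1$ we have $\omega_0/\omega_\kappa\lesssim\re^{-\kappa c_+t}$. Since $\beta+\kappa c_+=\mu$, the estimate~\eqref{e:interface} gives
\begin{equation}\label{e:right}
\|\omega_0\bz(t)\|_{(H^3\times H^2)(c_+t-1,\infty)}\lesssim E_0\re^{-\mu t}.
\end{equation}

\runin{The left light cone.} Let $\uh$ solve~\eqref{e:FHN} with $\uh(0)=\W+\bw_0$. Proposition~\ref{p:wake}, with zero shift and zero forcing, gives
\begin{equation}\label{e:uhat}
\|\uh(t)-\W\|_{W^{1,\infty}}\lesssim E_0(1+t)^{-1/4}
\end{equation}
as long as $\|\uh-\W\|_{L^\infty}\leq1$. By continuity and Lemma~\ref{l:local}, this holds for all $t\geq0$. The difference $\bd=\ut-\uh$ solves
\[
\bd_t=\Lwt\bd+B\bd+\bg,\qquad\bd(0)=\bk,
\]
with a matrix $B(\xi,t)$ of size $O(E_0)$. By~\eqref{e:k} and~\eqref{e:g}, both $\bk$ and $\bg(t)$ are $O(E_0)$ in $L^2_{-\kappa}$. By consistency, $\bd(t)$ lies in $L^2_{-\kappa}$. The second bound in~\eqref{e:gap} and Gr\"onwall's inequality give
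\[
\|\bd(t)\|_{L^2_{-\kappa}}\lesssim E_0\re^{(\kappa(\delta-c_g)+CE_0)t}\leq E_0\re^{\kappa(2\delta-c_g)t}.
\]
Since $\kappa(c_-+2\delta-c_g)=-\mu$, it follows that $\|\bd(t)\|_{L^2(-\infty,c_-t)}\lesssim E_0\re^{-\mu t}$. We also have $\|\bd_\xi\|_{L^\infty}\lesssim E_0$. The inequality $\|\bd\|_{L^\infty}\lesssim\|\bd\|_{L^2}^{2/3}\|\bd_\xi\|_{L^\infty}^{1/3}$ on a half line yields
\begin{equation}\label{e:compare}
\sup_{\xi\leq c_-t}|\ut(t)-\uh(t)|\lesssim E_0\re^{-2\mu t/3}.
\end{equation}
Together with~\eqref{e:uhat} and~\eqref{e:k}, this shows that
\begin{equation}\label{e:left}
\sup_{\xi\leq c_-t}\big(|\ut(t)-\W|+|\bu(t)-\U|\big)\lesssim E_0(1+t)^{-1/4}.
\end{equation}

\runin{The phase in the light cones.} Let $I$ be an interval of length $L$. Since $\W$ is periodic and nonconstant, $|b'-b|\lesssim\sup_I|\W^{b'}-\W^b|$ for small constants $b$ and $b'$. Take $b'=\theta(\xi,t)$ with $\xi\in I$. On $I$ we have $|\W^{b'}-\ut|\lesssim\|\theta_\xi\|_{L^\infty}+\|\vf\|_{L^\infty}$, so~\eqref{e:wake} gives
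\[
|\theta(\xi,t)-b|\lesssim\sup_I|\ut(t)-\W^b|+E_0(1+t)^{-1/2}.
\]
We apply this with $b=0$ and $I=[\xi-L,\xi]$, using~\eqref{e:left}. We also apply it with $b=\sigma$ and $I=[\xi,\xi+L]$, using $\ut-\W^\sigma=\bz$ and~\eqref{e:right}. The result is
\begin{equation}\label{e:theta}
\sup_{\xi\leq c_-t}|\theta|\lesssim E_0(1+t)^{-1/4},\qquad
\sup_{\xi\geq c_+t-1}|\theta-\sigma|\lesssim E_0(1+t)^{-1/2}.
\end{equation}

\runin{Conclusion.} Define the smooth function
\[
\psi=\theta+\chi_+(\xi-c_+t)\,(\sigma-\theta).
\]
By~\eqref{e:wake} and~\eqref{e:theta}, $\psi-\theta$ is $O(E_0(1+t)^{-1/2})$ in $W^{3,\infty}$. Moreover, $\psi=\psi_\infty$ for $\xi\geq c_+t$. Hence~\eqref{e:right}, \eqref{e:left}, and~\eqref{e:theta} prove (v).

The difference $\nabla\psi-\chi_-(\xi-c_+t)\nabla\theta$ is supported in $[c_+t-1,c_+t]$ and is $O(E_0(1+t)^{-1/2})$ in $W^{3,\infty}$. The bounds on $\psi$ and $\nabla\psi$ in (iv) therefore follow from~\eqref{e:wake}.

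It remains to bound $\omega_0(\bu-\U^\psi)$. For $\xi\geq c_+t$ it equals $\omega_0\bz$, and~\eqref{e:right} applies. For $\xi\leq c_+t$, the weight $\omega_0$ and its derivatives are bounded, and
\[
\bu-\U^\psi=\vf+\big[\W^\theta-\W^\psi\big]+\big[(\U-\W)^\sigma-(\U-\W)^\psi\big].
\]
The term $\vf$ is bounded by~\eqref{e:wake}. The first bracket vanishes for $\xi\leq c_+t-1$ and is $O(E_0(1+t)^{-1/2})$ in $W^{3,\infty}$. The second bracket and its first three derivatives are $O(E_0\re^{\eta_*\xi})$. As $c_+<0$, its $H^3$-norm on $(-\infty,c_+t]$ decays exponentially in time. This proves (iv) and completes the proof of Theorem~\ref{t:main}.\qed

\section{Discussion}\label{s:discussion}

\noindent\textbf{The solution far behind the interface.} Estimate~\eqref{e:compare} says more than Theorem~\ref{t:main}(v). In the left light cone, $\bu$ agrees up to an exponentially small error with the solution $\uh$ obtained by adding $\bw_0$ to the wave train alone. The algebraic rate there is thus inherited entirely from the wave train.

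\runin{Exponentially localized perturbations.} Suppose in addition that $\bw_0\in L^2_{-\kappa}$. We may then compare $\ut$ with $\W$ in place of $\uh$, so that $\bd(0)=\bk+\bw_0$. The same argument gives
\[
\sup_{\xi\leq(c_g-\delta_c)t}|\bu(t)-\U|\lesssim\big(E_0+\|\bw_0\|_{L^2_{-\kappa}}\big)\re^{-\mu't}
\]
for some $\mu'>0$. Exponential decay in this cone was anticipated in~\cite{ACR} for perturbations with Gaussian localization.

\end{document}
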